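\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\wT}{\widetilde T}

\title{Trees for all the finite cuts of a continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We encode the finite cuts of all sizes of an arbitrary continuum by a canonical
countable hierarchy of compact $\R$--trees. One canonical tree is not enough,
even for Peano continua, but one non-canonical tree displays a minimum cut for
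every finitely separated pair of points outside a countable set. As an
application, higher rank lattices have finite orbits on regular curves.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Whyburn \cite{Why} that the cut points of a
continuum are arranged like the points of a tree. This became a tool in group
theory when Bowditch \cite{Bow1,Bow2} used cut points and cut pairs in the
boundary of a hyperbolic group to produce actions on trees.

By a continuum we mean a compact connected metric space. A locally connected one
is called a Peano continuum, and a Peano continuum containing no circle is a
dendrite. The dendrites are exactly the spaces underlying compact $\R$--trees
\cite{MO}.

Papasoglu and Swenson \cite{PS1} built a canonical $\R$--tree from the cut points
of any continuum, and another from the cut pairs of a continuum without cut
points. In \cite{PS2} they treated the separating sets of the least possible
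size, whatever that size is. The resulting cactus tree was applied to CAT(0)
boundaries in \cite{PS3}. All these trees see only the smallest cuts: once an arc
is attached to the continuum, they record nothing but cut points. Swenson
\cite{Swe} allows separators of any size, provided that none of them separates
another. For Peano continua a way to merge the cut point and cut pair trees was
proposed in \cite[Section 5]{PS1}, but Haulmark and Hruska
\cite[Section 7]{HH} showed that it is not equivariant in general.

In the first part of this paper we treat all finite cuts of an arbitrary
continuum $X$. After splitting local cut points into their germs, we group
together, for each $n$, the points that cannot be separated by fewer than $n$
points. The nonsingleton classes, called blocks, form a hierarchy under
inclusion. Our main result (Theorem \ref{T:main}) says that \emph{there are only
countably many blocks, that each block has a canonical dendrite encoding the
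smallest cuts which divide it, and that every finite cut of $X$ is a Boolean
combination of encoded cuts of no larger size}. Cuts that cross sit at one point
of the dendrite, where they either are arranged cyclically or all have the same
boundary. The cactus tree and its two predecessors deal with the cuts of the top
block.

One would prefer a single canonical tree for all sizes. In the second part we
show that there is none. In a certain Peano continuum, two points are separated
by a cut pair but by no invariant tree-like family of finite cuts of any sizes
(Theorem \ref{T:no}). If invariance is given up, one dendrite suffices for every
continuum: it displays a minimum cut for each finitely separated pair of points
outside a countable set (Theorem \ref{T:GH}). The countable set cannot be omitted.

Finally we consider group actions. A countable group that acts on a regular curve
without a finite orbit also acts without a finite orbit on a dendrite or on the
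circle (Corollary \ref{C:regular}). This extends the finite orbit theorems for
higher rank lattices of Ghys \cite{Ghy} (see also Burger and Monod \cite{BM}) and
of Duchesne and Monod \cite{DM} to all regular curves.

Several ideas come from graph theory. The Boolean algebra of cuts and the notion
of a thin cut are modelled on Dicks and Dunwoody \cite{DD}. Restricting minimum
cuts to a set of terminals is due to Dinitz and Vainshtein \cite{DV}, following
\cite{DKL}. Carmesin, Hamann and Miraftab \cite{CHM} use a hierarchy of trees for
vertex cuts of infinite graphs. The finite case of Lemma \ref{L:wheel} goes back
to Cunningham and Edmonds \cite{CE}, and Theorem \ref{T:GH} uses the uncrossing
method of Gomory and Hu \cite{GH}. In a continuum there may be uncountably many
cuts, and the countability arguments of Section \ref{S:blocks} are what allow us
to obtain metrizable trees.

\section{Preliminaries}

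Throughout, $X$ is a continuum with more than one point. Local connectivity is
not assumed.

\begin{Def}
A \emph{cut} is a set $A\subset X$ that is the closure of its interior and has
finite boundary. Its \emph{order} $|A|$ is the number of points of $\bd A$. It
\emph{separates} $x$ from $y$ if one of them lies in $\Int A$ and the other in
$X-A$.
\end{Def}

If $C$ is finite and $X-C$ is the disjoint union of open sets $U$ and $V$, then
$\overline U$ is a cut with boundary in $C$ which separates the points of $U$
from those of $V$. So cuts account for all finite separating sets.

The cuts form a Boolean algebra $\cB$, with
\[
A\vee B=A\cup B,\qquad A^*=\overline{X-A},\qquad A\wedge B=(A^*\vee B^*)^*.
\]
We have $\bd A=\bd A^*=A\cap A^*$ and $A\wedge B\subset A\cap B$. The boundary of
a Boolean combination of cuts lies in the union of their boundaries. Only
$\emptyset$ and $X$ have order $0$. If a cut $E$ lies in a union of disjoint open
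sets $U_i$, then each $E\cap U_i$ is a cut with boundary $\bd E\cap U_i$.

\begin{Lem}\label{L:sub}
For all cuts $A,B$ we have $|A\wedge B|+|A\vee B|\le |A|+|B|$.
\end{Lem}

\begin{proof}
Both boundaries on the left lie in $\bd A\cup\bd B$. A point common to them lies
in $A\wedge B$ and in $A^*\wedge B^*$, hence in $\bd A\cap\bd B$.
\end{proof}

Let $\Omega$ be the Stone space of ultrafilters on $\cB$. It is compact and
Hausdorff, and its clopen subsets are the sets
$\widehat A=\{\omega:A\in\omega\}$. For example, a circle has two points of
$\Omega$ over each of its points, while for a disc $\Omega$ is a single point.
Homeomorphisms of $X$ act on $\Omega$.

\begin{Def}
Let $K\subset\Omega$ be closed, with at least two points. The \emph{trace} of a
cut $A$ is $\widehat A\cap K$, and $A$ \emph{splits} $K$ if its trace is neither
$\emptyset$ nor $K$. Let $n(K)$ be the least order of a cut that splits $K$. Let
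$\cC(K)$ be the set of traces of the cuts of order $n(K)$ that split $K$.

For $S\subset K$ put $S^c=K-S$. A set \emph{splits} $S$ if it contains some but
not all points of $S$. The \emph{corners} of $S$ and $S'$ are the four
intersections of $S$ or $S^c$ with $S'$ or $S'^c$. The two sets \emph{cross} if
no corner is empty, and a family is \emph{nested} if no two members cross. Cuts
are said to cross if they do so as subsets of $\Omega$.
\end{Def}

By compactness every clopen subset of $K$ is a trace. Clearly $\cC(K)$ is closed
under complements.

\begin{Lem}\label{L:corner}
If $S,S'\in\cC(K)$ cross, then their corners belong to $\cC(K)$.
\end{Lem}

\begin{proof}
Let $A,B$ be cuts of order $n(K)$ with traces $S,S'$. Both $A\wedge B$ and
$A\vee B$ split $K$, so by Lemma \ref{L:sub} both have order $n(K)$. Thus
$S\cap S'\in\cC(K)$. The other corners are obtained by taking complements.
\end{proof}

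\begin{Def}
For $n\ge1$ write $\omega\sim_n\omega'$ if $\omega$ and $\omega'$ contain the same
cuts of order less than $n$. A \emph{block} is a class of some $\sim_n$ with at
least two points. A cut is a \emph{thin cut of the block $K$} if it splits $K$
and has order $n(K)$.
\end{Def}

A block $K$ is closed and is a class of $\sim_{n(K)}$. Two blocks are disjoint or
one contains the other. If $X$ has a finite separating set, then $\Omega$ is the
largest block.

\begin{Lem}\label{L:one}
A cut is a thin cut of at most one block.
\end{Lem}

\begin{proof}
Suppose that $A$, of order $n$, is a thin cut of distinct blocks $K$ and $K'$.
These are classes of $\sim_n$, so some $D$ with $|D|<n$ has $K\subset\widehat D$
and $K'\cap\widehat D=\emptyset$. Then $A\wedge D$ splits $K$ and $A\vee D$ splits
$K'$. Their orders add up to at least $2n$, contrary to Lemma \ref{L:sub}.
\end{proof}

\begin{Lem}\label{L:gen}
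For every block $K$ and every $S\in\cC(K)$ choose a thin cut of $K$ with trace
$S$. Then each cut $A$ is a finite Boolean combination of chosen cuts of order at
most $|A|$.
\end{Lem}

\begin{proof}
Let $\omega\in\widehat A$ and $\omega'\notin\widehat A$. Let $k\le|A|$ be the least
order of a cut that belongs to just one of them. Their common $\sim_k$--class is a
block $K$ with $n(K)=k$, so some chosen cut of order $k$ belongs to $\omega$ and
not to $\omega'$. By compactness of $\Omega-\widehat A$, a finite meet of such cuts
belongs to $\omega$ and is contained in $A$. By compactness of $\widehat A$, the
cut $A$ is a finite join of these meets.
\end{proof}

\section{Counting blocks}\label{S:blocks}

Fix a countable base of $X$. For each cut $A$, with $\bd A=\{a_1,\dots,a_n\}$,
choose disjoint basic open sets $U_i\ni a_i$. Call
\[
\bigl(U_1,\dots,U_n,\ A-\textstyle\bigcup U_i\bigr)
\]
the \emph{type} of $A$. The last entry is a clopen subset of the compact metric
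space $X-\bigcup U_i$, so there are only countably many types. The next lemma is
in the spirit of Whyburn's theorem that all but countably many local separating
points have order two \cite[Chapter III]{Why}.

\begin{Lem}\label{L:type}
Let $A$ and $B$ have the same type, with boundary points $a_i,b_i\in U_i$. Then
$(A\wedge B^*)\vee(A^*\wedge B)=E_1\vee\dots\vee E_n$, where $E_i\subset U_i$ is a
cut with $\bd E_i\subset\{a_i,b_i\}$. If no $E_i$ splits the closed set
$K\subset\Omega$, then the traces of $A$ and $B$ on $K$ are equal or
complementary.
\end{Lem}

\begin{proof}
Outside $\bigcup U_i$ the sets $A$ and $B$ agree, and $A^*$ and $B^*$ both agree
with their complement. So the cut $E$ on the left lies in $\bigcup U_i$, and we
take $E_i=E\cap U_i$. If no $E_i$ splits $K$, then the trace of $E$, which is the
symmetric difference of the traces of $A$ and $B$, is $\emptyset$ or $K$.
\end{proof}

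Cuts of order two do not split blocks with $n(K)\ge3$, so this lemma will settle
those blocks. The case $n(K)=2$ needs more work.

\begin{Lem}\label{L:two}
Let $K$ be a block with $n(K)=2$. Let $\cD$ be the set of cuts $D$ with $|D|\le1$
and $K\subset\widehat D$, and let $X_K\subset X$ be their intersection.
\begin{enumerate}
\item Every thin cut of $K$ has its boundary in $X_K$.
\item If $E$ is a cut and $\widehat E$ meets $K$, then $\Int E$ meets $X_K$.
\item $K$ is separable.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $A$ be a thin cut of $K$ with $\bd A=\{x,y\}$. Suppose that $x\notin D$
for some $D\in\cD$, and let $\bd D=\{d\}$. The cuts $A\wedge D$ and $A^*\wedge D$
split $K$ and have boundary in $\{y,d\}$. So $y\ne d$ and both cuts contain $d$.
Then $d\in A\cap A^*=\{x,y\}$, which is impossible as $d\in D$.

(2) Members of $\cD$ with the same boundary point have their meet in $\cD$. So a
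finite meet of members of $\cD$ can be written as $F=D_1\wedge\dots\wedge D_r$
with $D_j\in\cD$ and distinct boundary points $d_j$. A point of $\bigcap D_j$ is
then interior to all but at most one $D_j$. Hence $F=\bigcap D_j\supset X_K$.

Suppose that $E\cap X_K\subset\bd E=\{x_1,\dots,x_m\}$. By (1) the set $X_K$ has
at least two points, so there are disjoint open sets $U_i\ni x_i$ none of which
contains $X_K$. By compactness some $F$ as above has
$E\wedge F\subset\bigcup U_i$. For some $i$ the cut $Y=(E\wedge F)\cap U_i$ has
nonempty trace on $K$. Put
\[
Y'=Y\vee\bigvee\{D_j^*: d_j\in Y-\{x_i\}\}.
\]
A point of $\bd Y'$ other than $x_i$ must be some $d_j\in Y-\{x_i\}$. Such a point
is interior to $E$, to $U_i$ and to each $D_k$ with $k\ne j$. Thus $Y$ agrees with
$D_j$ near $d_j$, and so $d_j\in\Int Y'$. It follows that $|Y'|\le1$. So $Y'$ does
not split $K$, whence $Y'\in\cD$ and $X_K\subset Y'$. As
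$X_K\cap D_j^*\subset\{d_j\}$, we get $X_K\subset Y\subset U_i$, a contradiction.

(3) Let $x\in X_K$. Every $F$ as above contains $x$, so $\Int F$ meets every
neighborhood of $x$. Hence some ultrafilter $\omega_x$ contains $\cD$ and all
cuts having $x$ in their interior. Since $K$ is a class of $\sim_2$, we have
$K=\bigcap_{D\in\cD}\widehat D$, so $\omega_x\in K$. Let $x$ range over a countable
dense subset of $X_K$. By (2) the points $\omega_x$ are dense in $K$.
\end{proof}

\begin{Thm}\label{T:count}
There are only countably many blocks. The space $\Omega$ and all blocks are
separable. A block with $n(K)\ge3$ has only countably many clopen subsets.
\end{Thm}

\begin{proof}
For each $x$ in a countable dense subset of $X$, choose an ultrafilter containing
all cuts that have $x$ in their interior. These ultrafilters are dense in
$\Omega$. This covers the only possible block with $n(K)=1$, and Lemma
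\ref{L:two} covers $n(K)=2$. If $n(K)\ge3$, then by Lemma \ref{L:type} each type
gives at most two traces. So $K$ has countably many clopen subsets and is
separable.

To count the blocks we show that thin cuts $A,B$ of the same type belong to the
same block. Suppose that they belong to distinct blocks $K,K'$. By Lemma
\ref{L:one}, $B$ does not split $K$ and $A$ does not split $K'$. In the notation
of Lemma \ref{L:type}, some $E_i$ splits $K$ and some $E_j$ splits $K'$. Hence
$n(K)=n(K')=2$, and $E_i,E_j$ are thin cuts of $K,K'$. In particular
$a_i\ne b_i$.

Choose a cut $D$ with $\bd D=\{d\}$, $K\subset\widehat D$ and
$K'\cap\widehat D=\emptyset$. By Lemma \ref{L:two}(1), the boundaries of $A$ and
$E_i$ lie in $D$, and those of $B$ and $E_j$ lie in $D^*$. So $b_i=d=a_j$. Since
$U_1$ and $U_2$ are disjoint, $i=j$, contradicting $a_i\neq b_i$.
\end{proof}

\section{Cut trees}\label{S:trees}

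In this section $K$ is any closed separable subset of $\Omega$ with at least two
points. We write $n=n(K)$ and $\cC=\cC(K)$.

\begin{Def}
A family of nonempty proper subsets of $K$, closed under complements, is
\emph{connected} if any two members are joined by a finite sequence of members in
which consecutive terms cross or are complementary. A \emph{node} is a maximal
connected subfamily of $\cC$. It is \emph{trivial} if it has the form
$\{S,S^c\}$. The \emph{petals} of a connected family are the maximal subsets of
$K$ split by none of its members.
\end{Def}

The petals of a node are closed and partition $K$. A nontrivial node has at least
four of them.

\begin{Lem}\label{L:side}
Let $\cF$ be connected, and let $S\notin\cF$ be a nonempty proper subset of $K$
that crosses no member of $\cF$. Then $S$ or $S^c$ lies in a petal of $\cF$.
\end{Lem}

\begin{proof}
For $R\in\cF$ exactly one corner of $R$ and $S$ is empty, so $R$ splits exactly
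one of $S,S^c$. If $R$ does not split $S$ and $R'$ does not split $S^c$, then one
of $R,R^c$ and one of $R',R'^c$ together cover $K$, so $R$ and $R'$ do not cross.
By connectedness all members of $\cF$ leave the same set unsplit.
\end{proof}

\begin{Lem}\label{L:compat}
Distinct nodes $W,W'$ have petals $P,P'$ with $P\cup P'=K$. For each $S\in W'$ the
petal $P$ contains $S$ or $S^c$, and for each $R\in W$ the petal $P'$ contains $R$
or $R^c$.
\end{Lem}

\begin{proof}
For each $S\in W'$, Lemma \ref{L:side} gives $S_0\in\{S,S^c\}$ lying in a petal of
$W$. If $S$ and $S'$ cross, then $S_0$ meets $S_0'$. So one petal $P$ contains all
the $S_0$. No member of $W'$ splits $P^c$, so $P^c$ lies in a petal $P'$ of $W'$.
If $R\in W$, then $R$ or $R^c$ misses $P$ and therefore lies in $P'$.
\end{proof}

\begin{Def}
Let $W$ be a nontrivial node, and consider the nonempty proper clopen subsets of
$K$ that are unions of petals of $W$. We call $W$ a \emph{book} if all of them
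belong to $\cC$. We call $W$ a \emph{wheel} if the petals have a cyclic order such
that those belonging to $\cC$ are exactly the intervals.
\end{Def}

\begin{Lem}\label{L:wheel}
Every nontrivial node $W$ is a wheel or a book.
\end{Lem}

\begin{proof}
Let $\cF\subset W$ be finite and connected, and let it contain a crossing pair.
Let $V$ be the set of petals of $\cF$, so $m=\#V\ge4$. Call a subset of $V$
\emph{good} if its union belongs to $\cC$, and \emph{big} if it is good and has
between $2$ and $m-2$ elements. By Lemma \ref{L:side} and the connectedness of
$\cF$, every big set is crossed by a member of $\cF$. Let $\Gamma(\cF)$ be the
graph on $V$ whose edges are the good sets with two elements.

We claim that each big set induces a connected subgraph. Let $R$ be a smallest
counterexample, so $\#R\ge3$. A good set crossing $R$ divides it into two good
sets, which are connected by minimality. Hence $R$ has two components $R_1,R_2$,
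both good, and every good set crossing $R$ divides it into $R_1$ and $R_2$. Say
$\#R_1\ge2$, and let $R'$ be a good set crossing $R_1$. It splits $R$ but cannot
cross $R$, so after taking a complement we have $R'\subset R$. Then $R'$ meets
both $R_1$ and $R_2$ and does not contain $R_1$. This is a smaller counterexample,
and the claim follows.

Applying the claim to two crossing members of $\cF$ and their complements, we see
that $\Gamma(\cF)$ is connected. Every edge is crossed by a good set, so
singletons are good. Adding one edge at a time and using Lemma \ref{L:corner}, we
see that each connected set with at most $m-2$ elements is good. Thus the big
sets are exactly the connected sets with between $2$ and $m-2$ elements.

Suppose that a vertex $y$ has distinct neighbors $x,z,w$. Then $\{x,z\}$ is an
edge. Indeed, it is the complement of $\{y,w\}$ if $m=4$, and a corner of the
crossing sets $\{x,y,z\}$ and $\{y,w\}$ if $m\ge5$. So the neighbors of $y$ are
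pairwise adjacent and again have valence at least three. By connectedness
$\Gamma(\cF)$ is complete. If there is no such $y$, then $\Gamma(\cF)$ is a path or
a cycle. It is not a path, since the complement of every edge is connected. So
either all nonempty proper subsets of $V$ are good, or $\Gamma(\cF)$ is a cycle
and the good sets are its arcs.

Now let $\cF\subset\cF'$. If $\Gamma(\cF')$ is complete, so is $\Gamma(\cF)$. If
$\Gamma(\cF')$ is a cycle, then the petals of $\cF$ are arcs in it, and
$\Gamma(\cF)$ is the cycle obtained by collapsing these arcs. The families $\cF$
form a directed system with union $W$. So either all the graphs are complete, or
all are cycles, and in the second case they define a cyclic order on the petals
of $W$. By compactness a clopen union of petals of $W$ is a union of petals of
some $\cF$. The lemma follows.
\end{proof}

\begin{Lem}\label{L:book}
If $W$ is a book, then all cuts of order $n$ with trace in $W$ have the same
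boundary.
\end{Lem}

\begin{proof}
It suffices to compare cuts $A,B$ of order $n$ whose traces belong to $W$ and
cross. The symmetric difference of the traces is the trace of a cut $C$ of order
$n$. The cuts
\[
A\wedge B\wedge C^*,\quad A\wedge B^*\wedge C,\quad A^*\wedge B\wedge C,\quad
A^*\wedge B^*\wedge C^*
\]
have the four corners as traces, so each has order at least $n$. For $x\in X$ let
$t(x)$ be the number of these four cuts having $x$ in their boundary. Let $s(x)$
be the corresponding number for $A,B,C$.

Any two of the four cuts lie on opposite sides of two of $A,B,C$. Any three of
them are divided by each of $A,B,C$. So if $t(x)$ is $1,2,3$ or $4$, then $s(x)$
is at least $1,2,3$ or $3$ respectively. Hence $3t(x)\le4s(x)$, with equality only
if $s(x)$ is $0$ or $3$. Since $\sum t(x)\ge4n$ and $\sum s(x)=3n$, equality holds
everywhere. Thus $\bd A=\bd B=\bd C$.
\end{proof}

We turn to the construction of the tree, which is a compact version of the
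structure tree of \cite{DD}. Let $\cH$ be a nested family of nonempty proper
subsets of $K$, closed under complements. Let $\wT\subset[0,1]^{\cH}$ be the
compact set of functions $f$ such that
\[
f(H)+f(H^c)=1,\qquad f(H)f(H')=0\ \text{ if }H\cap H'=\emptyset\text{ and }H'\ne H^c.
\]
Note that if $H'\subsetneq H$ and $f(H')>0$, then $f(H)=1$.

The \emph{edge} $e_H=e_{H^c}$ consists of the $f\in\wT$ that vanish on all members
properly contained in $H$ or in $H^c$. In each other complementary pair exactly
one member is so contained. It follows that $f\mapsto f(H)$ is a homeomorphism
from $e_H$ onto $[0,1]$. This function is constant, equal to $0$ or $1$, on every
other edge, and all $f$ with $0<f(H)<1$ lie in $e_H$.

If $\cH$ is finite, then $\wT$ is a finite tree. Indeed, for a minimal member $H$
it is obtained from the space for $\cH-\{H,H^c\}$ by attaching $e_H$ at one end.
In general $\wT$ is an inverse limit of finite trees, so it is connected. For
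$0<t<1$, a single point separates $\{f(H)>t\}$ from $\{f(H)<t\}$, and so
$\{f(H)\ge t\}$ is connected. Taking unions, $\{f(H)>t\}$ is connected for
$0\le t<1$.

There may be uncountably many edges, so we collapse most of them.

\begin{Def}
A clopen $H\in\cH$ is \emph{approachable} if the members properly contained in
$H$ have dense union in $H$, and any two of them are properly contained in a
third. It is a \emph{limit} if both $H$ and $H^c$ are approachable.
\end{Def}

If $H$ is a limit, then $e_H$ meets no other edge. For if
$H'\subsetneq H''\subsetneq H$, then $f(H'')$ is $0$ on $e_H$ and $1$ on $e_{H'}$.
Let $T(\cH)$ be the quotient of $\wT$ in which the edge of each limit is collapsed
to a point. Let $p_H$ be the image of the midpoint of $e_H$. Define
$\pi\colon K\to T(\cH)$ by sending $\omega$ to the image of the function that is
$1$ on the members containing $\omega$ and $0$ on the others. We do not claim that
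$\pi$ is continuous.

\begin{Prop}\label{P:dendrite}
Suppose that all but countably many members of $\cH$ are clopen, and that a
countable dense set $Z\subset K$ meets every nonempty intersection of two members.
Then $T=T(\cH)$ is a dendrite (possibly a point). For each $H\in\cH$ the space
$T-\{p_H\}$ has two components $B_H$ and $B_{H^c}$, and $\pi^{-1}(B_H)$ is a dense
subset of $H$.
\end{Prop}

\begin{proof}
Suppose first that $H$ is not a limit. For $0<t<1$ the sets $\{f(H)>t\}$ and
$\{f(H)<t\}$ are open, connected and saturated for the quotient map, and their
union omits a single point. Let $B_H$ be the image of $\{f(H)>1/2\}$. Then
$\pi^{-1}(B_H)=H$.

If $H$ is a limit, put
\[
O_H=\{f:f(H')>0\text{ for some }H'\subsetneq H\}.
\]
Then $\wT$ is the disjoint union of $e_H$ and the open sets $O_H$ and $O_{H^c}$.
The set $O_H$ contains $e_{H'}$ for every $H'\subsetneq H$, and likewise for
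$H^c$, so both open sets are saturated. Also $O_H$ is the directed union of the
connected sets $\{f(H')\ge1/2\}$ with $H'\subsetneq H$. Let $B_H$ be its image.
Then $\pi^{-1}(B_H)$ is the union of these $H'$, which is dense in $H$.

It remains to show that countably many of these separations distinguish all
points of $T$. Two members of $\cH$ that share a point and omit a common point
are comparable. So for a nonempty finite $F\subset Z$ and $z\in Z$, the members
that contain $F$ and omit $z$ form a chain. Let $\cH_0$ be a countable subfamily,
closed under complements, that contains
\begin{itemize}
\item all members that are not clopen;
\item the least member of each of these chains, when there is one;
\item for each pair of finite sets $F,F'\subset Z$, a member containing $F$ and
missing $F'$, when there is one.
\end{itemize}

\emph{Every $H\notin\cH_0$ is a limit.} Since $H$ is least in none of the chains,
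each nonempty finite $F\subset H\cap Z$ lies in a member $H'\subsetneq H$. This
gives density. Given $H_1,H_2\subsetneq H$, let $F$ meet each $H_i$ and each
$H-H_i$. Then $H'$ is comparable with $H_i$ and not contained in it, so
$H_i\subsetneq H'$. The same applies to $H^c$.

\emph{If $H$ is a limit and $H_1\subsetneq H$, then
$H_1\subsetneq H_2\subsetneq H$ for some $H_2\in\cH_0$.} Take
$H_1\subsetneq H'\subsetneq H$, and choose points of $Z$ in $H_1$, $H'-H_1$,
$H-H'$ and $H^c$. Some $H_2\in\cH_0$ contains the first two points and misses the
last two. It is comparable with $H_1$ and $H$, so it is as required.

Now let $f,g\in\wT$ have distinct images in $T$, and choose $H$ with $f(H)>g(H)$.
If $H$ is not a limit, then $H\in\cH_0$, and we separate $f$ from $g$ by a rational
value of $t$. If $H$ is a limit, then $f\notin O_{H^c}$ and $g\notin O_H$, and
$f,g$ do not both lie in $e_H$. By symmetry assume that $f\in O_H$, say $f(H_1)>0$
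with $H_1\subsetneq H$. Choose
$H_1\subsetneq H_2\subsetneq H_3\subsetneq H$ with $H_2\in\cH_0$. Then $g(H_3)=0$.
Whether or not $H_2$ is a limit, the image of $f$ lies in $B_{H_2}$ and that of $g$
lies in $B_{H_2^c}$.

So a countable family of open sets witnesses that the compact space $T$ is
Hausdorff, and hence $T$ is metrizable. It is a continuum in which any two points
are separated by a third. Such a continuum is a dendrite
\cite[Theorem 10.2]{Nad}.
\end{proof}

\begin{Def}
A petal of a node is \emph{occupied} if it contains a member of $\cC$. Let
$\cH(K)$ consist of the occupied petals of all nodes and their complements. The
\emph{cut tree} of $K$ is $T_K=T(\cH(K))$.
\end{Def}

The family $\cH(K)$ is nested. Indeed, petals of one node are equal or disjoint.
In the notation of Lemma \ref{L:compat}, every petal of $W$ other than $P$ lies in
$P'$, every petal of $W'$ other than $P'$ lies in $P$, and $P\cup P'=K$. Note also
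that every member of $\cH(K)$ contains a member of $\cC$.

\begin{Thm}\label{T:tree}
The cut tree $T_K$ is a dendrite. The nodes $W$ of $\cC(K)$ correspond to distinct
points $p_W\in T_K$, with the following properties.
\begin{enumerate}
\item The components of $T_K-\{p_W\}$ correspond bijectively to the occupied
petals of $W$. The petal of a component $B$ is the closure of $\pi^{-1}(B)$.
\item If $W'\ne W$, then $p_{W'}$ lies in the component whose petal contains $S$ or
$S^c$ for every $S\in W'$.
\item Each node is trivial, a wheel or a book, and the cuts of a book have a
common boundary.
\item A homeomorphism $\phi$ of $X$ induces a homeomorphism $T_K\to T_{\phi K}$,
compatible with $\pi$, with the points $p_W$ and with composition.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $Z_0$ be a countable dense subset of $K$. A nontrivial node has three points
of $Z_0$ in distinct petals, since the corners of a crossing pair are open. By
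Lemma \ref{L:compat} no triple of points does this for two nodes. So there are
countably many nontrivial nodes. Each has countably many occupied petals, as
these are disjoint and meet $Z_0$. Hence all but countably many members of
$\cH=\cH(K)$ are clopen.

Enlarge $Z_0$ to a countable set $Z$ by adding a point of each nonempty
intersection of two non-clopen members, and a point of the frontier in $K$ of each
occupied petal that is not open. We check that $Z$ meets each nonempty
$H\cap H'$. This is clear unless one of them, say $H$, is a non-open petal and
$H'$ is clopen. In that case $H\subset H'$, $H'\subset H$ or $H^c\subset H'$. In
the first two cases $H\cap H'$ meets $Z_0$, and in the third it contains the
frontier of $H$. So Proposition \ref{P:dendrite} applies.

For a trivial node $W=\{S,S^c\}$ put $p_W=p_S$. Then (1) is part of Proposition
\ref{P:dendrite}.

Let $W$ be nontrivial. By Lemma \ref{L:compat}, for each $H\in\cH$ one of $H,H^c$
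lies in a petal of $W$, necessarily an occupied one. Put $f_W(H)=0$ if $H$ lies in
a petal of $W$, and $f_W(H)=1$ otherwise. Since two petals cannot cover $K$, this
defines a point $f_W\in\wT$. Let $p_W$ be its image.

Let $P$ be an occupied petal of $W$. A member properly contained in $P^c$ lies in
another occupied petal, and that petal is maximal among such members. So
$f_W\in e_P$, and $P$ is not a limit. As the edge of a limit meets no other edge,
$f_W$ lies on no collapsed edge. If $f\neq f_W$, then $f(H)>0$ for some $H$ inside
an occupied petal $P$, and so $f(P)>0$. Thus $\wT-\{f_W\}$ is the disjoint union
of the open, connected, saturated sets $\{f(P)>0\}$. The image of such a set has
preimage $P$ under $\pi$. This proves (1).

For (2) let $P,P'$ be as in Lemma \ref{L:compat}. The component corresponding to
$P$ contains $B_P$. If $W'$ is nontrivial, then $f_{W'}(P)=1$ because
$P^c\subset P'$. Since $f_{W'}$ lies on no collapsed edge, $p_{W'}\in B_P$. If
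$W'=\{S,S^c\}$ with $S\subsetneq P$, then all of $e_S$ maps into $B_P$. If $S=P$,
then $W$ is nontrivial and the midpoint of $e_S$ lies in $\{f(P)>0\}$. This proves
(2), and with it that the points $p_W$ are distinct.

Part (3) is Lemmas \ref{L:wheel} and \ref{L:book}. For (4), note that $\phi$
preserves orders of cuts and carries $\cH(K)$ to $\cH(\phi K)$, taking limits to
limits. The required homeomorphism is induced by permuting coordinates.
\end{proof}

Combining Theorems \ref{T:count} and \ref{T:tree} with Lemmas \ref{L:one} and
\ref{L:gen} gives the main result.

\begin{Thm}\label{T:main}
Let $X$ be any continuum. Then $X$ has countably many blocks. For each block $K$
the dendrite $T_K$ encodes the traces of all thin cuts of $K$, as in Theorem
\ref{T:tree}, and each thin cut belongs to exactly one block. Every cut of order
$n$ is a finite Boolean combination of thin cuts of order at most $n$, and for
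this it suffices to keep one thin cut for each trace. The homeomorphism group of
$X$ permutes the blocks and acts by homeomorphisms on the disjoint union of the
$T_K$.
\end{Thm}

\section{Combining the trees}

We now ask whether a single tree can do the work of the hierarchy. We allow it to
use any cuts, thin or not, and to have wheels and books.

\begin{Def}
A family of cuts other than $\emptyset$ and $X$, closed under $A\mapsto A^*$, is
\emph{tree-like} if each maximal connected subfamily, viewed in $\Omega$, consists
either of cuts with a common boundary or of intervals for some cyclic order on
$\Omega$.
\end{Def}

Nested families are tree-like. By Theorem \ref{T:tree}, so is the family of all
cuts of least positive order. As in the examples of Haulmark and Hruska \cite{HH},
the obstruction below comes from a cut point that lies in the boundary of many
larger cuts.

\begin{Thm}\label{T:no}
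There are a Peano continuum $X$ and points $x,y\in X$, separated by a cut of order
two, such that no tree-like family invariant under the homeomorphisms of $X$
contains a cut separating $x$ from $y$.
\end{Thm}

\begin{proof}
Let $\Gamma$ be a simplicial tree whose edges are colored by positive integers,
each color occurring exactly once at each vertex. Take a plane $P_w$ for each
vertex $w$. For each edge $ww'$ of color $k$, glue $(k,0)\in P_w$ to
$(k,0)\in P_{w'}$. Add one more disjoint plane $P_o$. Let $X$ be the one-point
compactification of the result, with point at infinity $a$.

The complements of finite unions of closed round discs centered at the origins
form a neighborhood base at $a$. They are connected, so $X$ is a Peano continuum.
No finite set separates a sphere $P_w\cup\{a\}$. Hence each cut $A$ is the union
of the spheres with index in some set $V(A)$. If $A\ne\emptyset,X$, then $\bd A$
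consists of $a$ and the gluing points of the edges with exactly one end in $V(A)$.
Each index determines a point of $\Omega$.

There is a homeomorphism of the plane that exchanges $(j,0)$ and $(k,0)$ and fixes
the other gluing points. Apply it to $P_w$ and to the planes in the two branches
of $\Gamma$ at $w$ with colors $j$ and $k$, moving these planes by the automorphism
of $\Gamma$ that fixes $w$ and exchanges the two colors. Extend by the identity.
Thus any two branches at $w$ are exchanged by a homeomorphism of $X$ that
preserves $P_w$ and fixes all the remaining planes.

Let $u,v$ be adjacent vertices, and let $x\in P_u$ and $y\in P_v$ be points that
are not gluing points. A cut of order two separates them. Suppose that an
invariant tree-like family contains a cut $A$ separating them. Replacing $A$ by
$A^*$ and exchanging $u$ and $v$ if necessary, we may assume that $o,v\in V(A)$
and $u\notin V(A)$. Since $\bd A$ is finite, all but finitely many branches at $u$
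miss $V(A)$. Choose three that do, and let $g_j$ exchange the $j$th of them with
the branch containing $v$. Put $v_j=g_jv$.

Of the five indices $o,u,v_1,v_2,v_3$, the set $V(g_jA)$ contains just $o$ and
$v_j$. So the cuts $g_1A,g_2A,g_3A$ cross pairwise. Their boundaries are distinct,
since only $\bd(g_jA)$ contains the gluing point of the edge $uv_j$. They must
therefore be intervals in a cyclic order. Two of the $v_j$ lie on the same arc
from $o$ to $u$, say in the order $o,v_1,v_2,u$. An interval containing $o$ and
$v_2$ then contains $v_1$ or $u$, and $g_2A$ does not. This is a contradiction.
\end{proof}

Without invariance the obstruction disappears.

\begin{Thm}\label{T:GH}
For every continuum $X$ there are a countable set $Q\subset X$ and a countable
nested family $\cN$ of cuts with the following property. If $x,y\in X-Q$ are
separated by a finite set, then they are separated by a member of $\cN$ whose
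boundary is a smallest such set. The members of $\cN$ are displayed by the single
dendrite $T(\cN)$, as in Proposition \ref{P:dendrite}.
\end{Thm}

\begin{proof}
For each $n$, countably many of the open sets $\Int A\times\Int A^*$ with
$|A|\le n$ have the same union as all of them. Let $\cB'$ be the countable
subalgebra generated by the cuts so chosen, for all $n$. Let $Q$ be the union of
the boundaries of its members. For points outside $Q$, membership in cuts of
$\cB'$ respects the Boolean operations. Call $A\in\cB'$ \emph{optimal} for a pair
of points of $X-Q$ if it separates them with the least possible order. Every such
pair that is separated by a finite set has an optimal cut.

Write $\cB'$ as an increasing union of finite subalgebras $\cB_k$. Starting from
$\cN_0=\emptyset$, let $\cN_k\supset\cN_{k-1}$ be a maximal nested family of
members of $\cB_k$, each optimal for some pair. It is closed under complements. We
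claim that if $\cB_k$ contains an optimal cut for $x,y$, then so does $\cN_k$.

Suppose not. Choose such a cut $A\in\cB_k$ that crosses as few members of $\cN_k$
as possible. By maximality it crosses some $D\in\cN_k$, optimal for a pair $s,t$.
If $D$ separated $x,y$ and $A$ separated $s,t$, then $|A|=|D|$ and $D$ would be
optimal for $x,y$. So one of these two conditions fails.

Suppose that $x,y$ lie on the same side of $D$. Both corners of $A$ and $D$ on that
side separate $x,y$, and one of the corners on the other side separates $s,t$. If
instead $s,t$ lie on the same side of $A$, we argue in the same way with the roles
exchanged. In either case some corner $C$ separates $x,y$ while the opposite
corner separates $s,t$, and so has order at least $|D|$. Lemma \ref{L:sub} gives
$|C|\le|A|$. Thus $C\in\cB_k$ is optimal for $x,y$.

The cut $C$ does not cross $D$. If $N\in\cN_k$ does not cross $A$, then by Lemma
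\ref{L:side} one side of $N$ lies in a corner of $A$ and $D$, so $N$ does not cross
$C$. Hence $C$ crosses fewer members of $\cN_k$ than $A$ does. This contradiction
proves the claim.

Take $\cN=\bigcup\cN_k$. Proposition \ref{P:dendrite} applies with $K=\Omega$,
which is separable by Theorem \ref{T:count}.
\end{proof}

The set $Q$ is needed. Let $X$ be a ring of four discs, consecutive discs meeting
in the points $x_1,x_2,x_3,x_4$. The only pair separating $x_1$ from $x_3$ is
$\{x_2,x_4\}$, the only pair separating $x_2$ from $x_4$ is $\{x_1,x_3\}$, and the
corresponding cuts cross.

\section{Group actions}

All actions are by homeomorphisms. A \emph{regular curve} is a nondegenerate
continuum in which any two points are separated by a finite set. Regular curves
are locally connected, and they include the circle and all nondegenerate
dendrites \cite[Chapter X]{Nad}. The first lemma adapts an argument of Shi, Wang
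and Yu \cite[Lemma 3.1 and Corollary 3.5]{SWY}.

\begin{Lem}\label{L:minimal}
Let $G$ act on a Peano continuum $X$ without a finite orbit. Then $\Omega$ has a
unique minimal nonempty closed invariant subset $M$, and every finite index
subgroup of $G$ acts minimally on $M$.
\end{Lem}

\begin{proof}
Suppose that $M_1,M_2\subset\Omega$ are disjoint, nonempty, closed and invariant.
Among the cuts $A$ with $M_1\subset\widehat A$ and
$M_2\cap\widehat A=\emptyset$, consider those of least order $m$. By Lemma
\ref{L:sub} they are closed under finite joins. The union $U$ of their interiors is
invariant and nonempty, and $U\ne X$ by compactness. So $\bd U\neq\emptyset$.

If $\bd U$ had $m+1$ points, we could choose disjoint connected open neighborhoods
of them. All these neighborhoods would meet $\Int A$ for a single $A$ in our
family, and none would lie in $\Int A$. So all would meet $\bd A$, which is
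impossible. Thus $\bd U$ is a finite invariant set, a contradiction. Hence the
minimal set $M$ is unique.

A normal subgroup of finite index has no finite orbit in $X$ either. Its unique
minimal set in $\Omega$ is $G$--invariant, and so equals $M$. Every finite index
subgroup contains such a normal subgroup.
\end{proof}

\begin{Thm}\label{T:action}
Let a countable group $G$ act on a Peano continuum $X$ without a finite orbit.
Then $G$ fixes a point of $\Omega$, or $G$ acts without a finite orbit on a
dendrite or on the circle.
\end{Thm}

\begin{proof}
Suppose that the set $M$ of Lemma \ref{L:minimal} is not a point. It is the closure
of a countable orbit, so Section \ref{S:trees} applies with $K=M$, and $G$ acts on
the dendrite $T_M$. Assume that this action has a finite orbit. Then a subgroup
$G_1$ of finite index fixes a point of $T_M$. It therefore fixes some $f\in\wT$: if
the point is a collapsed edge, take the midpoint.

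We claim that no open $L\in\cH(M)$ has $f(L)<1$. Otherwise every $G_1$--translate
of $L$ has the same property. Two such sets that cover $M$ must be complementary,
so any two translates are disjoint or comparable. By minimality the translates
cover $M$. Take a cover $L_1,\dots,L_r$ by as few of them as possible. These sets
are disjoint. A translate properly containing $L_1$ would contain another $L_j$
and give a smaller cover. So $L_1$, and hence every translate, is maximal among
the translates. It follows that the $L_j$ are the only translates. Then a finite
index subgroup preserves the nonempty proper closed set $M-L$, contrary to Lemma
\ref{L:minimal}. This proves the claim.

By the claim there is no trivial node. Nor are there two distinct nodes: in the
notation of Lemma \ref{L:compat}, $P^c$ and $P'^c$ would be disjoint open members
of $\cH(M)$, and $f$ cannot equal $1$ on both. So $\cC(M)$ is a single nontrivial
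node $W$, which is $G$--invariant. If $W$ were a book, the common boundary given by
Lemma \ref{L:book} would be a finite invariant subset of $X$. Hence $W$ is a wheel.

Fix $S\in W$. For each $g\in G$ choose a finite connected subfamily of $W$ that
contains $S$, $gS$ and a crossing pair. The union $W_0$ of all translates of these
families is countable, connected and invariant. Consider the cycles $\Gamma(\cF)$
from the proof of Lemma \ref{L:wheel}, for $\cF\subset W_0$. With the collapsing
maps they form a countable inverse system of circles and monotone surjections. Its
limit $\Sigma$ is a circle \cite{Cap}, on which $G$ acts. Sending a point of $M$ to
the petals that contain it gives a nonconstant continuous equivariant map
$\rho\colon M\to\Sigma$.

Suppose that $G$ has a finite orbit in $\Sigma$. Then a finite index subgroup
preserves the orientation and fixes a point. It also fixes the first point of the
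compact set $\rho(M)$ reached from there in the positive direction. The preimage of
that point is a nonempty proper closed invariant subset of $M$, contrary to Lemma
\ref{L:minimal}. So $G$ has no finite orbit in $\Sigma$.
\end{proof}

\begin{Cor}\label{C:regular}
If a countable group acts on a regular curve without a finite orbit, then it acts
without a finite orbit on a dendrite or on the circle.
\end{Cor}

\begin{proof}
For $\omega\in\Omega$ the set $\bigcap_{A\in\omega}A\subset X$ is nonempty by
compactness. In a regular curve it is a single point, since any two points are
separated by a cut. So a fixed point in $\Omega$ would give a fixed point in $X$,
and Theorem \ref{T:action} applies.
\end{proof}

\begin{Cor}
Let $G$ be a lattice in the group of real points of a connected almost simple real
algebraic group of real rank at least two, for example $\mathrm{SL}_n(\mathbb Z)$
with $n\ge3$. Then every action of $G$ on a regular curve has a finite orbit.
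\end{Cor}

\begin{proof}
Every action of $G$ on a dendrite preserves a point or a pair of points
\cite[Theorem 1.1]{DM}, and every action of $G$ on the circle has a finite orbit
\cite{Ghy}. Apply Corollary \ref{C:regular}.
\end{proof}

\end{document}
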